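# The Hagedorn temperature of rotating and charged $\mathcal N=4$ SYM at three world-sheet loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Hagedorn temperature of planar $\mathcal N=4$ super Yang-Mills on $S^3$ to sixth subleading order (N$^6$LO) at strong coupling, with two angular velocities and three R-symmetry chemical potentials. Published analytic results stop at NNNLO. We first derive the free energy of the light-cone string on $AdS_5\times S^5$ through three loops from its S-matrix. This gives the Hagedorn equation near the critical R-charge potential, exactly in the temperature. We then use it to fix the thermal scalar operator, which also applies away from that regime. At zero chemical potentials, the N$^4$LO and N$^5$LO coefficients are within about $0.1\%$ and $1\%$ of the quantum spectral curve fits. The N$^6$LO coefficient contains $\zeta(5)$ and is a prediction.

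## 1 Introduction

In a planar gauge theory on a sphere, the number of single-trace states grows exponentially with the energy. The thermal partition function therefore converges only below a Hagedorn temperature $T_H$, which at strong coupling probes the dual string far from the supergravity regime.

For $\mathcal N=4$ SYM, $T_H$ can be found numerically from the quantum spectral curve (QSC) [2,3]. Its expansion in $\lambda^{-1/4}$ is known analytically to NNNLO [3–6], from a combination of world-sheet calculations and the effective theory of the winding mode, or thermal scalar [7]. Two further coefficients were estimated numerically in [3]. Chemical potentials were introduced in [8,9]. Most recently, Bigazzi, Canneti, Castellani and Cotrone [1] derived the $\log2$ terms of rotating strings from the quadratic sigma model and reached NNNLO for many backgrounds and twists. They left the world-sheet analysis of twisted strings beyond quadratic order open.

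Here we carry out that analysis for $AdS_5\times S^5$ through three loops, and use it to gain three orders in $T_H$. When an R-charge potential approaches its critical value, $T_H$ is controlled by the thermodynamics of a weakly interacting light-cone string. The free limit is the plane-wave Hagedorn temperature [10], and we compute its first two corrections in (2.7). Matching these to the thermal scalar gives the N$^6$LO equation (3.9) for five chemical potentials. Its solution at zero potentials is (4.5).

Several ingredients are due to others. The free-energy criterion for $T_H$ appears in [2,11]. Harmark [6] proposed fixing covariant couplings of the thermal scalar from plane waves. Extracting thermodynamics from an S-matrix goes back to [12].

The derivation has two inputs. One is the published world-sheet S-matrix, with the Bethe–Yang equations. The other, shared with [1,3,6], is that the thermal scalar has a local covariant derivative expansion. No coefficient is fitted to QSC data.

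Section 2 presents the world-sheet equation, section 3 the matching, and section 4 some examples. We conclude in section 5. The calculations are given in three appendices.

## 2 A general equation from the world-sheet

We set the $AdS$ radius to one, so that $\alpha'=\lambda^{-1/2}$, and write $\ell=\log2$. The ensemble is
$$Z={\rm Tr}\,e^{-\beta(E-\Omega_1S_1-\Omega_2S_2-\kappa_1J_1-\kappa_2J_2-\kappa J)},\qquad |\Omega_{1,2}|<1,\quad|\kappa_{1,2}|\le\kappa<1. \tag{2.1}$$
It is convenient to use the variables
$$v_A=\frac{\beta}{2\pi},\quad v_S=\frac{\kappa\beta}{2\pi},\quad \nu_{1,2}=\frac{i\beta\Omega_{1,2}}{2\pi},\quad\nu_{3,4}=\frac{i\beta\kappa_{1,2}}{2\pi}. \tag{2.2}$$
With $v_1=v_2=v_A$ and $v_3=v_4=v_S$, we define
$$\begin{aligned}&\mu=\tfrac12(v_A+v_S),\qquad m^2=\tfrac12(v_A^2+v_S^2),\qquad w_a=\sqrt{v_a^2+\nu_a^2},\\ &w_A=w_1+w_2,\quad w_S=w_3+w_4,\quad N_A=\nu_1^2+\nu_2^2,\quad N_S=\nu_3^2+\nu_4^2,\quad N=N_A+N_S.\end{aligned}\tag{2.3}$$
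We calculate at real $\nu_a$ and continue analytically.

In the symmetric uniform light-cone gauge, the string has length $L=\pi\alpha'(E+J)$ and Hamiltonian $E-J$. Since
$$\beta(E-\kappa J)=(v_A-v_S)L/\alpha'+2\pi\mu\,(E-J),$$
the world-sheet is at inverse temperature $b=2\pi\mu$. Let $f$ be its free energy density. Level matching changes only a power of $L$, so the sum over long strings ceases to converge when
$$\frac{v_A^2-v_S^2}{2\alpha'}=\Delta,\qquad \Delta\equiv-2\pi\mu^2f. \tag{2.4}$$
The loop expansion is $\alpha'\to0$ at fixed $\mu$ and $\nu_a$. It describes the region $1-\kappa=O(\alpha')$.

### 2.1 The S-matrix

The sixteen excitations are labelled by $i=(\rho,\dot\rho)$. Two values of $\rho$ have grading $s_\rho=+1$ and twists $\nu_\rho=\pm x$. The other two have $s_\rho=-1$ and $\nu_\rho=\frac12\pm y$. The same holds for $\dot\rho$, and
$$\nu_{3,4}=x\pm\dot x,\qquad \nu_{1,2}=y\pm\dot y,$$
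which also fixes our orientation convention. We set $\nu_i=\nu_\rho+\nu_{\dot\rho}$, $s_i=s_\rho s_{\dot\rho}$ and $\sigma_i=(s_\rho+s_{\dot\rho})/2$. Thus $\sigma_i=+1,-1,0$ for sphere bosons, $AdS$ bosons and fermions.

Let $\gamma=2\pi\alpha'$, $p=\sinh\theta$, $\varepsilon=\cosh\theta$ and $\vartheta=\theta-\theta'$. The exact dispersion relation [13] gives the energy $\varepsilon-\gamma^2p^4/(24\varepsilon)+O(\gamma^4)$. The S-matrix is $\exp[i\gamma T+i\gamma^2\delta_2+O(\gamma^3)]$, with [14,15]
$$\begin{aligned}T_{ij}&=\frac{\frac12(\sigma_jp^2+\sigma_ip'^2)+\left[Q_{ij}-\frac12(\sigma_i+\sigma_j)\right]pp'}{\sinh\vartheta},\qquad Q_{ij}=s_\rho\delta_{\rho\eta}+s_{\dot\rho}\delta_{\dot\rho\dot\eta},\\ \delta_2&=\frac{p^2p'^2}{\pi}\,\frac{\sinh\vartheta-\vartheta\cosh\vartheta}{\sinh^2\vartheta}.\end{aligned}\tag{2.5}$$
Here $j=(\eta,\dot\eta)$, $T_{ij}$ is the forward element of $T$, and $\delta_2$ multiplies the identity. Of the other elements we need only the pole $T\simeq p^2(P+\dot P)/\vartheta$, where $P$ and $\dot P$ are the graded permutations of the two indices.

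### 2.2 The result to three loops

At one loop, $\Delta$ equals
$$\Delta_0=-\frac12\sum_is_i\sum_{t\in\mathbb Z+\nu_i}\omega(t),\qquad\omega(t)=\sqrt{t^2+\mu^2}. \tag{2.6}$$
Let $\mathcal D$ be the same sum with mass $v_A$ for the $AdS$ bosons, $v_S$ for the sphere bosons and $m$ for the fermions. This is the zero-point energy of [1], with masses obeying its mass-matching condition. In appendix A we derive
$$\boxed{\ \frac{v_A^2-v_S^2}{2\alpha'}=\mathcal D+\alpha'^2\,\mathcal R+O(\alpha'^3)\ }\tag{2.7}$$
where
$$\begin{aligned}8\mu^2\mathcal R&=F-\frac{\Delta_0^2}{2}\sum_{i\ {\rm fermion}}\ \sum_{t\in\mathbb Z+\nu_i}\frac1{\omega(t)}+(2-\mu\partial_\mu)\Delta_0,\\ F&=\sum_is_i\sum_{\text{real poles}}{\rm Res}\left[\omega(t)\,\pi\cot\pi(t-\nu_i)\,R_\rho(t)\,R_{\dot\rho}(t)\right],\\ R_\rho(t)&=\sum_{\dot\eta}s_{\dot\eta}\sum_{t'\in\mathbb Z+\nu_\rho+\nu_{\dot\eta}}\frac{\omega(t')}{t-t'}.\end{aligned}\tag{2.8}$$
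The function $R_{\dot\rho}$ is obtained by exchanging dotted and undotted indices. A regulator $e^{-\delta\omega}$ is understood, inside the residues in $F$. The logarithmic divergences of the first two terms of $\mathcal R$ cancel.

Equation (2.7) is exact in $\mu$ and $\nu_a$. Notice that it has no separate two-loop term: the whole effect of the quartic interaction at that order is to split the masses in $\mathcal D$.

### 2.3 Small masses

Expanding the non-zero modes gives
$$\begin{aligned}\mathcal D&=1-w_A-w_S+8\ell m^2+\zeta(3)\mathcal D_4+\zeta(5)\mathcal D_6+\dots,\\ \mathcal D_4&=\tfrac12(v_A^4+v_S^4)-v_A^2N_A-v_S^2N_S+7m^2N-7m^4,\\ \mathcal D_6&=-\sum_a\left(v_a^2\nu_a^4-\tfrac32v_a^4\nu_a^2+\tfrac18v_a^6\right)+\tfrac{31}2\Big[m^2\Big(\tfrac32N^2-\sum_a\nu_a^4\Big)-3m^4N+m^6\Big]\\ &\quad-186\,m^2\nu_1\nu_2\nu_3\nu_4.\end{aligned}\tag{2.9}$$

We need three facts about the corresponding expansion of $\mathcal R$, all derived in appendix B. First, at $\nu_a=0$,
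$$\mathcal R=\frac3{2\mu}-8\ell+\frac72\zeta(3)(1-8\mu)+\left[\left(\frac{179}2+56\ell\right)\zeta(3)-\frac{93}8\zeta(5)\right]\mu^2+O(\mu^3). \tag{2.10}$$
Second, when the four $\nu_a$ are equal, the term of order $\mu^0N$ in the part of $\mathcal R$ even in the $w_a$ is
$$\left[13\zeta(3)+\tfrac{93}4\zeta(5)\right]N. \tag{2.11}$$
Third, for general twists, the terms bilinear in two different frequencies are, through second order,
$$\zeta(3)\left(14w_Aw_S+2w_1w_2+2w_3w_4\right). \tag{2.12}$$

## 3 Thermal scalar derivation

At fixed $\kappa<1$ the masses and twists are $O(\sqrt{\alpha'})$, and the zero modes must be treated to higher order than in (2.7). The effective theory does this, and (2.7) supplies its couplings.

### 3.1 The effective operator

The thermal scalar $\chi$ lives on $H^5\times S^5$, with the thermal identification generated by a Killing vector $V$. For $X=A,S$, let $K_X=-\alpha'^2\nabla_X^2$ and let $U_X$ be the squared norm of $V$ on that factor. If $r_a$ are the radii of the planes of rotation in embedding space, the leading operator is
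$$\begin{aligned}O_0&=\frac{K_A+K_S+U_A+U_S}{2\alpha'}-1,\\ U_A&=v_A^2+w_1^2r_1^2+w_2^2r_2^2,\qquad U_S=-v_S^2+w_3^2r_3^2+w_4^2r_4^2.\end{aligned}\tag{3.1}$$
The Hagedorn point is where the lowest eigenvalue of $O_0+O_1+O_2+\dots$ vanishes. We assign degree one to $V$ and $\alpha'\nabla$, and degree two to $\alpha'$. Then $O_k$ is a real covariant polynomial of degree $2k$, even in $V$, and it first contributes at N$^{2k}$LO.

Reversing the sign of the squared radius exchanges $H^5$ and $S^5$, and the five-form enters only through even powers. The operator is therefore invariant under $A\leftrightarrow S$ combined with $\alpha'\to-\alpha'$. This map sends $K_A\leftrightarrow-K_S$ and $U_A\leftrightarrow-U_S$, so it exchanges
$$g_A=U_A-K_A\quad\text{and}\quad g_S=K_S-U_S.$$

To list the invariants, regard $V$ on each factor as a $6\times6$ matrix acting on the embedding position $\mathbf X$ and momentum $\mathbf P$. Put $\Lambda=-V^2$.

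- At degree two there are $K$, $g$, the Casimir $C_X=N_X-v_X^2$, and $\mathbf P\cdot V\mathbf X$.
- At degree four there are their products, together with ${\rm tr}\Lambda^2$, $W=\mathbf X\Lambda^2\mathbf X$, $\mathbf P\Lambda\mathbf P$ and $\mathbf P\cdot V^3\mathbf X$.
- Levi-Civita tensors of the two factors come in pairs and first appear at degree six.

The operators $\mathbf P\cdot V\mathbf X$ and $\mathbf P\cdot V^3\mathbf X$ generate commuting isometries and annihilate the ground state. The term $\mathbf P\Lambda\mathbf P$ is removed by the virial relation. On the sphere this reads $\langle\mathbf P\Lambda\mathbf P\rangle=\langle W+KU-U^2\rangle$, and it follows from $\langle[O_0,[O_0,U]]\rangle=0$. Differences in operator ordering are of higher degree.

Let $e(a,b)$ be the lowest eigenvalue of $-\frac12\nabla^2+\frac12(a^2r_1^2+b^2r_2^2)$ on $H^5$. With $s=a+b$, appendix C gives
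$$\begin{aligned}e(a,b)={}&s+3-\frac14\Big(\frac1a+\frac1b+\frac2s\Big)+\Big[\frac38\Big(\frac1{a^2}+\frac1{b^2}\Big)+\frac1{2ab}+\frac1{s^2}\Big]\\ &-\Big[\frac{53}{64}\Big(\frac1{a^3}+\frac1{b^3}\Big)+\frac{9s}{8a^2b^2}+\frac{23}{8s^3}\Big]\\ &+\Big[\frac{297}{128}\Big(\frac1{a^4}+\frac1{b^4}\Big)+\frac{53(a^2+b^2)}{16a^3b^3}+\frac3{a^2b^2}+\frac3{8abs^2}+\frac{41}{4s^4}\Big]+\dots\end{aligned}\tag{3.2}$$
On $S^5$ the corresponding series is $-e(-a,-b)$.

Assume for now that all $w_a\neq0$. The Hellmann–Feynman theorem and the leading Gaussian wave function give, to the accuracy needed,
$$\begin{aligned}&\langle g_X\rangle=v_X^2-6\alpha'^2,\qquad\langle K_X\rangle=\alpha'w_X\pm6\alpha'^2,\\ &{\rm Var}\,g_X=4\,{\rm Var}\,K_X=4\alpha'^2\sum_{a\in X}w_a^2,\qquad \langle W_X\rangle=v_X^4\mp\alpha'\sum_{a\in X}(w_a^3-2v_X^2w_a).\end{aligned}\tag{3.3}$$
The upper signs refer to $X=A$.

### 3.2 Matching

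We compare with (2.7) in the common domain $\alpha'\ll\mu^2\ll1$.

**Degree two.** The exchange symmetry allows
$$O_1=a_1(g_A+g_S)+a_2(K_S-K_A)+a_3(C_A+C_S).$$
Its expectation value is $2a_1m^2+a_2\alpha'(w_S-w_A)+a_3(N-2m^2)$. By (2.7) and (2.9) this must equal $-8\ell m^2$, so $a_1=-4\ell$ and $a_2=a_3=0$. The effect is to replace the radii by
$$R_A^2=1-8\ell\alpha',\qquad R_S^2=1+8\ell\alpha'. \tag{3.4}$$
This is the correction proposed in [6], where the kinetic coefficient was inferred from QSC numerics. Here it follows from the two-loop calculation.

We absorb $O_1$ into $\mathcal H=\sum_X(K_X/R_X^2+R_X^2U_X)/2\alpha'$, whose lowest eigenvalue is
$$h=\frac{R_A^2v_A^2-R_S^2v_S^2}{2\alpha'}+\frac{\alpha'}{R_A^2}\,e\Big(\frac{R_A^2w_1}{\alpha'},\frac{R_A^2w_2}{\alpha'}\Big)-\frac{\alpha'}{R_S^2}\,e\Big(-\frac{R_S^2w_3}{\alpha'},-\frac{R_S^2w_4}{\alpha'}\Big). \tag{3.5}$$
At $\nu_a=0$, the equation $h=1$ yields $\mathcal R=3/(2\mu)-48\ell$. The first term agrees with (2.10), which is a test with no free parameter. The second shows that a constant $40\ell\alpha'^2$ is needed. We therefore write the full operator as
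$$\mathcal H-1-40\ell\alpha'^2-\zeta(3)\mathcal O_2-\mathcal O_3-\dots$$
First-order perturbation theory in $\mathcal O_2$ and $\mathcal O_3$ is accurate up to $O(\alpha'^{7/2})$.

**Degree four.** The leading equation of motion reads $g_A-g_S=2\alpha'-2(K_A+K_S)$ and eliminates $g_A-g_S$. Three even variables remain, $g_A+g_S$, $K_S-K_A$ and $C_A+C_S$. There are also three odd ones, $\alpha'$, $K_A+K_S$ and $C_A-C_S$. Their twelve even products, together with $W_A+W_S$ and ${\rm tr}\Lambda_A^2+{\rm tr}\Lambda_S^2$, give fourteen couplings.

By (3.3), these couplings multiply fourteen independent structures:

- At one loop: $m^4$, $m^2N$, $N^2$, $(N_A-N_S)^2$ and $\sum_a\nu_a^4$.
- At two loops: $N_A-N_S$, $(N_A-N_S)(w_A+w_S)$, $m^2(w_S-w_A)$, $N(w_S-w_A)$ and $w_3^3+w_4^3-w_1^3-w_2^3$.
- At three loops: $1$, $w_A+w_S$, $w_Aw_S$ and $w_1w_2+w_3w_4$.

Equations (2.7), (2.9), (2.10) and (2.12) fix all of them. It therefore suffices to exhibit one operator that reproduces these data:
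$$\begin{aligned}\mathcal O_2={}&\tfrac12(5g_A+7g_S)C_A+\tfrac12(7g_A+5g_S)C_S+\tfrac54(g_A^2+g_S^2)+\tfrac72g_Ag_S\\ &+\tfrac72\alpha'^2-7\alpha'(K_A+K_S)+14K_AK_S+K_A^2+K_S^2.\end{aligned}\tag{3.6}$$
Indeed, using (3.3) and $\sum_aw_a^2=4m^2+N$, we find through degree six
$$\langle\mathcal O_2\rangle=\mathcal D_4+\alpha'^2\left[\tfrac72-7(w_A+w_S)+14w_Aw_S+2w_1w_2+2w_3w_4+28m^2-29N\right]. \tag{3.7}$$

**Degree six.** At N$^6$LO, $\mathcal O_3$ is evaluated at $r_a=0$ and zero momentum. Using $v_A^2-v_S^2\simeq2\alpha'$, it becomes a polynomial in $\alpha'$, $m^2$ and $\nu_a^2$, plus the product of Pfaffians $v_Av_S\nu_1\nu_2\nu_3\nu_4$.

Its $\alpha'^0$ and $\alpha'^1$ parts are fixed by $\mathcal D_6$. The last term of $\mathcal D_6$ can only come from the Pfaffians, so we let $\hat{\mathcal D}_6$ denote $\mathcal D_6$ with $m^2\to v_Av_S$ in that term. This replacement does not affect (2.10)–(2.12). The $\alpha'^2$ part has two coefficients, those of $m^2$ and $N$. They follow by subtracting (3.7) from (2.10) and (2.11). The $\alpha'^3$ term, which would require four loops, is odd under the exchange symmetry and vanishes. Hence
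$$\mathcal O_3=\zeta(5)\hat{\mathcal D}_6+\alpha'^2\left\{\zeta(3)\left[\left(\tfrac32+56\ell\right)m^2+27N\right]+\tfrac{93}8\zeta(5)(2N-m^2)\right\}. \tag{3.8}$$

### 3.3 The equation to N$^6$LO

For fixed $|\Omega_{1,2}|<1$ and $|\kappa_{1,2}|<\kappa<1$, the Hagedorn temperature solves
$$\boxed{\begin{aligned}h={}&1+40\ell\alpha'^2+\zeta(3)\mathcal D_4+\zeta(5)\hat{\mathcal D}_6+\tfrac{93}8\zeta(5)\,\alpha'^2(2N-m^2)\\ &+\zeta(3)\,\alpha'^2\Big[\tfrac72-7(w_A+w_S)+14w_Aw_S+2w_1w_2+2w_3w_4\\ &\qquad\qquad\quad+\left(\tfrac{59}2+56\ell\right)m^2-2N\Big]+O(\alpha'^{7/2}).\end{aligned}}\tag{3.9}$$
With (3.2) and (3.5), this is an explicit algebraic equation for $\beta_H$. It determines $T_H$ through $O(\alpha'^{5/2})$.

## 4 Specific examples

### 4.1 Five chemical potentials: the first orders

Let $\hat w_{1,2}=\sqrt{1-\Omega_{1,2}^2}$, $\hat w_{3,4}=\sqrt{\kappa^2-\kappa_{1,2}^2}$ and $\hat w=\sum_a\hat w_a$. Iterating (3.9) begins with
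$$\begin{aligned}2\pi T_H={}&\sqrt{\frac{1-\kappa^2}{2\alpha'}}+\frac{\hat w}2+\frac{\hat w^2-16\ell(1+\kappa^2)}{4\sqrt{2(1-\kappa^2)}}\sqrt{\alpha'}\\ &-\frac{1-\kappa^2}{16}\Big[\sum_a\frac1{\hat w_a}+\frac2{\hat w_1+\hat w_2}+\frac2{\hat w_3+\hat w_4}\Big]\alpha'+\dots\end{aligned}\tag{4.1}$$
For a single R-charge this is equation (3.16) of [9]. For three R-charges it agrees with the NNLO formula of [1], and shows that the coefficient $k_2$ left open there vanishes.

### 4.2 Equal R-charge potentials

If $\kappa_1=\kappa_2=\kappa$, which includes $\kappa=0$, the ground state is constant on $S^5$. Then $K_S=0$ and $g_S=v_S^2$. Both exceed the values in (3.3), taken at $w_3=w_4=0$, by $6\alpha'^2$. The operators (3.6) and (3.8) are unchanged.

Equation (3.9) therefore holds with $w_3=w_4=0$, with the last term of (3.5) omitted, and with
$$\zeta(3)\,\alpha'^2\left(21N_A-30v_S^2-42\alpha'\right) \tag{4.2}$$
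added to its right-hand side. Through NNNLO this reproduces the Reeb-vector result of [1] for $S^5$ and the spin dependence found in [9].

### 4.3 Zero chemical potentials

Set $v=v_A$, $a=R_A^2v/\alpha'$ and $\epsilon=\sqrt{\alpha'/2}$. The equation becomes $a^2+2e(a,a)=R_A^2\Theta/\epsilon^2$, where
$$\begin{aligned}e(a,a)&=2a+3-\frac3{4a}+\frac3{2a^2}-\frac{273}{64a^3}+\frac{15}{a^4}+\dots,\\ \Theta&=1+40\ell\alpha'^2-\tfrac54\zeta(3)v^4+\tfrac{27}{16}\zeta(5)v^6-\tfrac{93}{16}\zeta(5)\alpha'^2v^2\\ &\quad+\zeta(3)\alpha'^2\left[\tfrac72-14v+\left(\tfrac{67}4+28\ell\right)v^2-42\alpha'\right].\end{aligned}\tag{4.3}$$
Inserting the low-order solution $v=2\epsilon[1-2\epsilon+(8\ell-1)\epsilon^2+\dots]$ gives
$$\Theta=1+[160\ell-6\zeta(3)]\epsilon^4+48\zeta(3)\epsilon^5+[15\zeta(5)-(244+192\ell)\zeta(3)]\epsilon^6. \tag{4.4}$$
Lagrange inversion yields $1/a=\sum_kh_k\,(\epsilon/R_A\sqrt\Theta)^{k+1}$, with
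$$h_0,\dots,h_6=1,\ 2,\ 5,\ \tfrac{45}4,\ \tfrac{53}2,\ \tfrac{3759}{64},\ \tfrac{541}4.$$
Since $T_H=R_A^2/(2\pi\alpha'a)$, we arrive at
$$\boxed{\begin{aligned}4\pi\epsilon\,T_H={}&1+2\epsilon+(5-8\ell)\epsilon^2+\tfrac{45}4\epsilon^3+\left[\tfrac{53}2-40\ell-32\ell^2+3\zeta(3)\right]\epsilon^4\\ &+\left[\tfrac{3759}{64}-140\ell-12\zeta(3)\right]\epsilon^5\\ &+\left[\tfrac{541}4-564\ell+1120\ell^2-256\ell^3+(71+72\ell)\zeta(3)-\tfrac{15}2\zeta(5)\right]\epsilon^6+O(\epsilon^7).\end{aligned}}\tag{4.5}$$

The first four terms are the known ones. In terms of $g=\sqrt\lambda/4\pi=1/(8\pi\epsilon^2)$, the remaining coefficients of $T_H$ are as follows.

| Order | Equation (4.5) | QSC fit [3] |
|---|---|---|
| $g^{-3/2}$ | $-0.008207$ | $-0.008196(3)$ |
| $g^{-2}$ | $-0.006643$ | $-0.00671(3)$ |
| $g^{-5/2}$ | $+0.008412$ | not reported |

The differences are $0.13\%$ and $1.0\%$, or about $3.6$ and $2.2$ times the quoted errors. The QSC values come from truncated fits at $\sqrt g\le2.25$, which we have not repeated. For scale, the N$^4$LO difference amounts to $0.017$ in the $\epsilon^4$ bracket of (4.5), whose individual terms range from $3.6$ to $28$ in magnitude.

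## 5 Conclusions

We have derived the Hagedorn equation of the $AdS_5\times S^5$ string through three world-sheet loops, and used it to extend $T_H$ from NNNLO to N$^6$LO with five chemical potentials.

The calculation passes several tests. The divergences cancel. So do the poles in $1/\mu^2$ and the powers of $\pi^2$ in (2.10) and (2.12). The term $3/(2\mu)$ agrees with the independent oscillator calculation, and the known twisted results are recovered. The N$^6$LO coefficient has not been tested against the QSC. A new fit, with the two previous coefficients fixed by (4.5), would do so.

Our results concern $AdS_5\times S^5$ only. The method should apply to ABJM, whose world-sheet S-matrix is known, but it does not reach the confining backgrounds of [1]. The next order in $\mathcal N=4$ SYM requires a four-loop input, the coefficient of $\alpha'^3(w_A-w_S)$.

## A Computation of the world-sheet free energy

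The occupation numbers are $n_i=s_i/(e^{b\varepsilon-2\pi i\nu_i}-1)$. Write $\langle\phi\rangle_i=\int\frac{d\theta}{2\pi}n_i\phi$ and
$$\Pi=\sum_i\langle p^2\rangle_i=\frac{\Delta_0}{2\pi\mu^2},\quad Y=\sum_i\sigma_i\langle1\rangle_i,\quad\mathcal N=\sum_i\langle1\rangle_i,\quad\mathcal N_B=\sum_i\sigma_i^2\langle1\rangle_i.$$

The theory is gapped, so a unitary transformation removes the number-changing vertices to the order we need. What remains are smooth two- and three-body vertices. Their forward elements at distinct momenta are fixed by the Bethe–Yang equations. Only the diagonal elements $T_{ij}$ enter, because a flavour is determined by its conserved charges.

### Distinct momenta

The thermal gas shifts the momentum of a particle by $-d_i$, where $d_i=\gamma\sum_j\langle\varepsilon'T_{ij}\rangle_j$. It shifts the energy by $\mathcal E_i=-(\gamma/\varepsilon)\sum_j\langle T_{ij}\sinh\vartheta\rangle_j$.

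To evaluate these, use $1/\sinh\vartheta=(p\varepsilon'+\varepsilon p')/(p^2-p'^2)$, the evenness of $n_j$ in $p'$, and $Q_{ij}+Q_{i\bar\jmath}=\sigma_i+\sigma_j$, where the bar denotes the antiparticle. With $c_i=(Y-\sigma_i\Pi)/2$ one finds
$$\mathcal E_i=\gamma\Big(\frac{c_i}\varepsilon-\frac{\varepsilon Y}2\Big),\qquad d_i=\gamma p\,(c_i+\varepsilon z_i),\qquad z_i=z_\rho+z_{\dot\rho},$$
$$z_\rho(\varepsilon)=\frac{s_\rho}{2\pi}\,{\rm PV}\!\int_{|\varepsilon'|>1}\frac{d\varepsilon'\,|p'|\,n_\rho(\varepsilon')}{\varepsilon-\varepsilon'}. \tag{A.1}$$
Here $n_\rho=\sum_{\dot\rho}n_{\rho\dot\rho}$ and $n_i(-\varepsilon)\equiv n_{\bar\imath}(\varepsilon)$. The first correction to $f$ is
$$f_1=\tfrac12\sum_i\langle\varepsilon\mathcal E_i\rangle_i=-\tfrac12\gamma Y\Pi.$$

Iterating the Bethe–Yang equations twice gives the three-body energy density
$$-\sum_i\Big\langle\varepsilon d_i\,\partial_p\mathcal E_i+\frac{d_i^2}{2\varepsilon^2}\Big\rangle_i=-\frac{\gamma^2}2\sum_i\Big\langle p^2\Big[z_i^2-\varepsilon z_iY-c_iY-\frac{c_i^2}{\varepsilon^2}\Big]\Big\rangle_i.$$
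The readjustment of the occupation numbers adds $\frac12\sum_i\int\frac{d\theta}{2\pi}\varepsilon\,\mathcal E_i^2\,\partial_\varepsilon n_i$.

Symmetrization gives $\sum_i\langle p^2\varepsilon z_i\rangle_i=\frac12\Pi\sum_i\sigma_i\langle p^2\rangle_i$. For $\phi=\varepsilon$, $p^2/\varepsilon$ and $p^2\varepsilon$, the integral $\int\frac{d\theta}{2\pi}\phi\,\partial_\varepsilon n_i$ equals $b\partial_b\langle1\rangle_i$, $-\langle\varepsilon^{-2}\rangle_i$ and $-\langle1+2p^2\rangle_i$ respectively. The two contributions then sum to
$$\gamma^2\Big[-\frac12\sum_i\langle p^2z_i^2\rangle_i+\frac{\Pi^2}8\partial_b(b\mathcal N_B)-\frac{Y^2\Pi}4\Big]. \tag{A.2}$$
The one-loop phase and the corrected dispersion relation add
$$-\frac{\gamma^2}{2\pi}\sum_{i,j}\big\langle\big\langle p^2p'^2(1-\vartheta\coth\vartheta)\big\rangle\big\rangle_{ij}-\frac{\gamma^2}{24}\sum_i\langle p^4\rangle_i. \tag{A.3}$$

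### Coincident momenta

Products of principal values are not fixed by their values at distinct momenta, because of the Poincaré–Bertrand identity
$$\sum_{\rm cyclic}{\rm PV}\frac1{p_3-p_1}\,{\rm PV}\frac1{p_3-p_2}=\pi^2\delta(p_1-p_2)\,\delta(p_1-p_3). \tag{A.4}$$
We determine the contact terms from the only singular diagram, which has two quartic vertices $\frac1{2L}\mathcal V a^\dagger a^\dagger aa$:
$$-\int\frac{d^3p}{(2\pi)^3}\,\frac{{\rm tr}\left[\mathcal V\,(n_1\otimes n_2)\,\mathcal V\,(1+sn_3\otimes1+1\otimes sn_4)\right]}{\varepsilon_3+\varepsilon_4-\varepsilon_1-\varepsilon_2}.$$
The denominator is $(p_3-p_1)(p_3-p_2)$ times a smooth positive function, which equals $\varepsilon^{-3}$ at coincidence. The contact terms thus depend only on the vertex at equal momenta. The pole of $T$ fixes it to be $\mathcal V=-\gamma p^2(P+\dot P)/2\varepsilon^2$.

The cubic part of the integrand reduces there to
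$$-\frac{\gamma^2p^4}{\varepsilon}\,\frac{\sum_i\left[s_i\,n_{\dot\rho}(p_1)\,n_\rho(p_2)\,n_i(p_3)+n_i(p_1)\,n_i(p_2)\,n_i(p_3)\right]}{(p_3-p_1)(p_3-p_2)}.$$
The first term reproduces the singularity of the cross term $z_\rho z_{\dot\rho}$ in (A.2). The squares $z_\rho^2$ and $z_{\dot\rho}^2$ in (A.2) vanish at distinct momenta after symmetrization. They have no counterpart in the diagram and must be dropped.

The second term is evaluated with (A.4). The quadratic part of the diagram follows from $\int dp_3\,{\rm PV}(p_3-p_1)^{-1}\,{\rm PV}(p_3-p_2)^{-1}=\pi^2\delta(p_1-p_2)$. Together they give
$$-\gamma^2\int\frac{d\theta}{2\pi}\,p^4\Big[\frac1{12}\sum_in_i^3+\frac18\sum_is_in_i^2+\frac18\Big(\sum_in_i\Big)^2\Big]. \tag{A.5}$$
Since $b^{-2}\partial_\varepsilon^2n_i=n_i+3s_in_i^2+2n_i^3$, the single-flavour terms of (A.3) and (A.5) combine, after two integrations by parts, into $-\gamma^2(2\Pi+\mathcal N)/8b^2$.

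### Passing to mode sums

We have $\sum_\rho s_\rho z_\rho=\varepsilon\sum_j\langle p'^2/(p^2-p'^2)\rangle_j$ and ${\rm PV}\!\int d\theta/(p^2-p'^2)=-2\theta'/p'\varepsilon'$. Including the contact term, these imply
$$-\frac12\int\frac{d\theta}{2\pi}p^2\Big(\sum_\rho s_\rho z_\rho\Big)^2=\frac1{2\pi}\sum_{i,j}\langle\langle p^2p'^2\vartheta\coth\vartheta\rangle\rangle_{ij}-\int\frac{d\theta}{2\pi}\Big[\frac{p^4}8\Big(\sum_in_i\Big)^2+\frac{\Pi^2}2\Big].$$
The remaining terms of (A.3) and (A.5) therefore supply the vacuum part of the occupation numbers:
$$\frac{f_2}{\gamma^2}=-\sum_i\int\frac{d\theta}{2\pi}\,p^2\Big(n_i+\frac{s_i}2\Big)z_\rho z_{\dot\rho}+\frac{\Pi^2}8\partial_b(b\tilde{\mathcal N}_B)-\frac{\Pi^2}{2\pi}-\frac{Y^2\Pi}4-\frac{2\Pi+\mathcal N}{8b^2}. \tag{A.6}$$
Here $\tilde{\mathcal N}_B$ is $\mathcal N_B$ with $n_i\to n_i+\frac12$. The two vacuum integrals carry the same regulator, which we take to be $\cos(\delta\mu p)$ with $\delta\mu$ held fixed.

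Now $n_i+s_i/2=\frac12s_i\coth(b\varepsilon/2-i\pi\nu_i)$. Each integral runs along the cuts of $\sqrt{1-\varepsilon^2}$ and can be closed on the poles at $\varepsilon=it/\mu$, where the regulator becomes $e^{-\delta\omega}$. This gives $z_\rho=iR_\rho/4\pi\mu$, and the first term of (A.6) becomes $-F/64\pi^3\mu^4$. Likewise,
$$Y=\frac1{4\pi}\sum\frac{\sigma_i}\omega,\qquad\mathcal N=-\frac{\partial_\mu\Delta_0}{2\pi\mu},\qquad\partial_b(b\tilde{\mathcal N}_B)=\frac1{2\pi}\Big[\sum_{\rm bosons}\frac{t^2}{2\omega^3}+8\Big].$$
The $8$ comes from differentiating the regulator, and it cancels the term $-\Pi^2/2\pi$. Hence
$$\Delta=\Delta_0\left[1+\pi\alpha'Y+(\pi\alpha'Y)^2\right]+\frac{\alpha'^2}{8\mu^2}\Big[F-\Delta_0^2\sum_{\rm bosons}\frac{t^2}{2\omega^3}+(2-\mu\partial_\mu)\Delta_0\Big].$$

On the other hand, (2.4) implies $v_{A,S}^2=m^2\pm\alpha'\Delta$ and $m^2=\mu^2+\alpha'^2\Delta^2/4\mu^2$. Thus
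$$\mathcal D=\Delta_0+\pi\alpha'Y\Delta+\frac{\alpha'^2\Delta_0^2}{16}\Big[\sum_{\rm bosons}\frac1{\omega^3}-\frac1{\mu^2}\sum\frac{s_i}\omega\Big]+O(\alpha'^3).$$
Subtracting the last two equations gives (2.7) and (2.8).

## B Expansion of the three-loop term

### Equal twists

Take $\nu_a=x$ for all $a$. Put $\tau=2t$, $\xi=2x$, $M=2\mu$, $\varpi(\tau)=\sqrt{\tau^2+M^2}$ and $\varpi_0=\varpi(\xi)$, so that $N=\xi^2$. Then
$$F=4\sum_\pm\sum{\rm Res}\left[\varpi\,\pi\cot\pi(\tau\mp\xi)\,G_\pm(G_++G_-)\right],\qquad G_\pm=\sum_{k\in\mathbb Z}\frac{(-1)^k\varpi(k\pm\xi)}{\tau-k\mp\xi}.$$
Introduce
$$B(z)=\sum_{k\ge1}\frac{(-1)^k2k}{z^2-k^2}=\frac\pi{\sin\pi z}+u(z),\qquad u(z)=-\int_0^\infty ds\,e^{-zs}\tanh\frac s2.$$
Near the origin, $B=2\ell+\frac32\zeta(3)z^2+\dots$. For $\tau>0$, partial fractions give
$$G_\pm=\varpi(\tau)B(\tau\mp\xi)+\frac{\varpi_0}{\tau\mp\xi}-\frac{M^2B(\xi)}{2\tau}+O(M^4). \tag{B.1}$$
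At $\xi=0$ the last term is $M^4[3\zeta(3)/16\tau+\ell/4\tau^3]$.

Let $[\![\phi]\!]=\sum_{k\ge1}{\rm Res}_{z=k}\,e^{-\delta z}\pi\cot(\pi z)\,\phi(z)$ and $H=-\log\delta$. The residues are
$$\begin{aligned}[\![\phi B]\!]&=\textstyle\sum[\phi u+(-1)^k\phi'],\qquad [\![\phi B^2]\!]=\sum[\phi u^2+2(-1)^k(\phi u)'+\frac12\phi''],\\ [\![(zB')']\!]&=\textstyle\sum[(zu')'-(-1)^k\frac{\pi^2}6],\\ [\![B(zB')']\!]&=\textstyle-\frac{\pi^2}6+\sum\left\{u(zu')'+(-1)^k\left[\frac43zu'''+\frac52u''+\frac{\pi^2}2u-\frac{2\pi^2}3(zu)'\right]\right\}.\end{aligned}$$
Derivatives also act on the regulator. This is the origin of the constant $-\pi^2/6$, and it gives $\frac12\sum\phi''=-\frac14,\,-\frac12,\,\zeta(3)$ for $\phi=z^3,\,z,\,1/z$.

Sums linear in $u$ follow from its integral representation. The alternating ones are

| $\phi$ | $u$ | $(zu)'$ | $(z^3u)'$ | $(u/z)'$ | $u''$ | $zu'''$ |
|---|---|---|---|---|---|---|
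| $\sum(-1)^k\phi(k)$ | $1-\ell$ | $\frac12-\ell$ | $\frac14$ | $\frac{\pi^2\ell}6-\frac74\zeta(3)$ | $\frac{\pi^2}3-\frac32\zeta(3)$ | $-\frac{\pi^2}2$ |

The others are
$$\textstyle\sum zu=\frac12(1-H-\ell),\quad\sum u/z=-\ell^2,\quad\sum(zu')'=\frac{\pi^2}{12}-\frac74\zeta(3),\quad\sum(u/z)'=\frac{\pi^2\ell}6.$$
Summing by parts with $u(z)+u(z+1)=-1/z(z+1)$ reduces three quadratic sums to these:
$$\textstyle\sum zu^2=\ell-\frac12,\qquad\sum z^3u^2=\frac14(H+\ell)-\frac5{16},\qquad\sum u(zu')'=\frac34\zeta(3)+\frac{\pi^2}6(\ell-1).$$
For the last one needed, the addition formula for $\tanh$ gives $u^2=\int_0^\infty ds\,e^{-zs}[4\coth\frac s2\log\cosh\frac s2-s]$. Therefore
$$\textstyle\sum u^2/z=\frac{15}2\zeta(3)-\frac23\pi^2\ell-8\,{\rm Li}_3(\frac12)=\frac12\zeta(3)-\frac43\ell^3.$$
Collecting these results,
$$\begin{aligned}&[\![zB]\!]=-\tfrac12(H+\ell),\qquad[\![B/z]\!]=\tfrac{\pi^2}{12}-\ell^2,\qquad[\![z^3B^2]\!]=\tfrac14(H+\ell)-\tfrac1{16},\\ &[\![zB^2]\!]=-\ell,\qquad[\![B^2/z]\!]=\tfrac{\pi^2\ell}3-2\zeta(3)-\tfrac43\ell^3,\\ &[\![(zB')']\!]=\tfrac{\pi^2}6-\tfrac74\zeta(3),\qquad[\![B(zB')']\!]=\tfrac{\pi^2\ell}3-3\zeta(3).\end{aligned}\tag{B.2}$$
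We also need the fermionic sum in (2.8), which is
$$16(H+\ell)+14\zeta(3)(2\xi^2-M^2)+\tfrac{93}8\zeta(5)(M^4-8M^2\xi^2)+\dots \tag{B.3}$$

**The case $\xi=0$.** Write $\Delta_0=1-2q$, with $q=M-\ell M^2+\frac3{16}\zeta(3)M^4+\dots$. The pole at the origin contributes to $F/16$ the amount
$$\tfrac12M+4\ell M^2-\tfrac{\pi^2}3M^3+\tfrac32\zeta(3)M^4.$$
By (B.1), the other poles contribute twice
$$[\![z^3B^2]\!]+\tfrac32M^2[\![zB^2]\!]+\tfrac38M^4[\![B^2/z]\!]+2q[\![zB]\!]+\left(2M^3-\tfrac32\ell M^4\right)[\![B/z]\!]+q^2H+\tfrac12\zeta(3)M^4.$$
The total is
$$\frac F{16}=\frac12(H+\ell)\Delta_0^2-\frac18+\frac M2-\ell M^2+\zeta(3)M^4+O(M^5).$$
Together with (B.3) and $(2-\mu\partial_\mu)\Delta_0=2-2M+\frac34\zeta(3)M^4+\dots$, this gives (2.10).

**The coefficient of $M^2\xi^2$.** We keep the part even in $\varpi_0$ and use $\varpi_0^2=M^2+\xi^2$. Shifting $\tau=z\pm\xi$ in (B.1), the non-zero-mode poles contribute to $F/8$
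$$6[\![B(zB')']\!]-6\zeta(3)[\![zB]\!]-4\ell[\![(zB')']\!]+6\zeta(3).$$
Near the origin, the non-zero-mode part of $G_\pm$ is
$$\check G_\pm=2\ell\tau+\tfrac34\zeta(3)\left[2\tau(\tau\mp\xi)^2+M^2(\tau\mp2\xi)\right]+\dots$$
The zero-mode poles contribute to $F/8$
$$\Big[(\xi+\varpi_0^2\partial_\tau)(2\check G_++\check G_-)+\frac{\varpi_0^2\check G_+}{2\xi}\Big]_{\tau=\xi}-\varpi_0^2\,\pi\cot(2\pi\xi)\,\check G_+(-\xi),$$
whose $M^2\xi^2$ coefficient is $\frac{75}4\zeta(3)-\frac43\pi^2\ell$. The total coefficient in $F$ is thus $\zeta(3)(54+80\ell+24H)$.

The even part of $\Delta_0^2$ is $1+4\varpi_0^2+4\ell M^2+3\zeta(3)M^2\xi^2+\dots$. By (B.3), the term subtracted from $F$ in (2.8) has coefficient $\zeta(3)(28+80\ell+24H)-\frac{93}2\zeta(5)$. The term $(2-\mu\partial_\mu)\Delta_0$ does not contribute. Dividing the difference by $8\mu^2=2M^2$ gives (2.11).

### Products of different frequencies

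The zero-mode part of $R_\rho$ is $s_\rho\sum_jw_j/(t-\nu_j)$, summed over the two bosons $j=(\rho,\dot\eta)$. At the non-zero-mode poles of the cotangent we need
$${\sum_t}'\frac{\omega(t)}{(t-\nu)(t-\nu')}=L_i+k_i\zeta(3)\left[\mu^2+2\bar\nu_i^2-4\bar\nu_i(\nu+\nu')+2(\nu^2+\nu\nu'+\nu'^2)\right]+\dots$$
Here $\bar\nu_i$ is the twist without its half-integer part, and $k_i=1$ for bosons and $7$ for fermions. The divergent constants obey $L_F=L_B+4\ell$. For every product $w_aw_b$ with $a\ne b$, the term subtracted from $F$ in (2.8) has coefficient
$$8L_F+\zeta(3)(28N-56\mu^2). \tag{B.4}$$

The product $w_Aw_S$ arises in $F$ only from fermionic $i$. Summing over the signs of the twists gives $8L_F+\zeta(3)(28N+56\mu^2)$. Subtracting (B.4) leaves $112\zeta(3)\mu^2$.

For $w_3w_4$, the non-zero-mode poles give $8L_B+8\zeta(3)(\mu^2+N_S)$. The zero-mode poles give $\sum_i\check R_\rho(\nu_i)/2\nu_\rho$, summed over the four sphere bosons, plus the same with dotted and undotted indices exchanged. For $\nu_\rho=x$, the non-zero-mode part of $R_\rho$ is
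$$\check R_\rho=8\ell t-\zeta(3)\left[12\mu^2(2x-t)+(4\dot x^2-28\dot y^2)t-24t(t-x)^2\right]+\dots$$
These poles therefore contribute $32\ell+\zeta(3)(20N_S+28N_A-48\mu^2)$. Subtracting (B.4) from the sum leaves $16\zeta(3)\mu^2$. The same holds for $w_1w_2$, and division by $8\mu^2$ gives (2.12).

## C The zero-mode eigenvalue

The problem defining $e(a,b)$ is a quantum Neumann system, which separates in sphero-conical coordinates [16]. Let $z_1^2$ and $z_2^2$ be the roots in $z^2$ of
$$\frac{1+r_1^2+r_2^2}{z^2}-\frac{r_1^2}{z^2-a^2}-\frac{r_2^2}{z^2-b^2}=0.$$
Take $\chi=\phi(z_1)\phi(z_2)$ and set $y=-\phi'/\phi$. Regularity at $z=a,b$ fixes the separation constants and gives
$$y^2-y'-\frac yz-2\sum_{c=a,b}\frac{z\,y(z)-c\,y(c)}{z^2-c^2}=1,\qquad e=a\,y(a)+b\,y(b).$$
Expand $y=1+\sum_ky_k$, with $y_k$ homogeneous of degree $-k$ in $(z,a,b)$. Then
$$y_1=\frac1{2z}+\frac1{z+a}+\frac1{z+b},\qquad y_2=-\frac1{8z^2}-\frac1{2(z+a)^2}-\frac1{2(z+b)^2},$$
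and for $k\ge3$
$$2y_k=y_{k-1}'+2\sum_{c=a,b}c\,\frac{y_{k-1}(z)-y_{k-1}(c)}{z^2-c^2}-\sum_{j=2}^{k-2}y_jy_{k-j}.$$
With $s=a+b$, the recursion yields
$$\begin{aligned}y_3(a)&=\frac3{8a^3}+\frac1{4a^2b}+\frac1{s^3},\qquad y_4(a)=-\frac{53}{64a^4}-\frac3{4a^3b}-\frac3{8a^2b^2}-\frac{23}{8s^4},\\ y_5(a)&=\frac{297}{128a^5}+\frac{159}{64a^4b}+\frac3{2a^3b^2}+\frac{53}{64a^2b^3}+\frac3{32a^2bs^2}+\frac3{16abs^3}+\frac{41}{4s^5}.\end{aligned}$$
The values at $b$ follow by symmetry, and their sum in $e$ is (3.2).
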